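# A Bochner identity for Dirac spectral flow on spectrally large hyperbolic three-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Lipnowski computed the monopole Floer complexes of thirteen hyperbolic three-manifolds with $b_1=1$ and coexact spectral gap $\lambda_1^*>2$. Their main difficulty was to certify, example by example, that certain Dirac eigenvalues cross zero exactly once and transversely. We show by one integration by parts that $\lambda_1^*>2$ already forces transversality. It follows that the number of crossings is twice the absolute value of the Turaev torsion. This replaces their transversality analysis by a general theorem and reduces their table to exact integer computations. Section 1.3 states which of these computations are carried out here.

## 1. Introduction

Let $Y$ be a closed oriented hyperbolic three-manifold with $b_1(Y)=1$. It is *spectrally large* if the first eigenvalue $\lambda_1^*$ of the Laplacian on coexact 1-forms exceeds $2$.

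For a torsion spin$^c$ structure $\mathfrak s$, the flat spin$^c$ connections modulo gauge form a circle. Write $D_\tau$, $\tau\in\mathbb R/\mathbb Z$, for their Dirac operators, and put
$$K(\mathfrak s)=\{\tau:\ker D_\tau\ne0\}.$$
The points of $K(\mathfrak s)$ are *crossings*. A crossing is *simple* if the kernel has complex dimension one. We write $HM(Y,\mathfrak s;\Gamma_\eta)$ for monopole Floer homology with coefficients in the real local system of a 1-cycle $\eta$ with $[\eta]\neq0$ in $H_1(Y;\mathbb R)$.

### 1.1 Previous results

**Theorem 1** (Lin–Lipnowski [LL]). *The census manifolds below are spectrally large, and their Floer chain complexes in torsion spin$^c$ structures can be determined explicitly. The group $HM(Y,\mathfrak s;\Gamma_\eta)$ is $\mathbb R$ for exactly $r$ torsion structures and $0$ for the others.*

| label | 356 | 357 | 381 | 734 | 735 | 790 | 882 | 1155 | 1280 | 1284 | 3250 | 3673 |
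|---|---|---|---|---|---|---|---|---|---|---|---|---|
| order of $\mathrm{Tors}\,H_1$ | 3 | 7 | 7 | 2 | 10 | 1 | 11 | 6 | 13 | 4 | 2 | 17 |
| $r$ | 1 | 3 | 4 | 0 | 4 | 0 | 5 | 4 | 5 | 1 | 1 | 8 |

**Theorem 2** ([LL]). *On the spectrally large manifold #10867, one self-conjugate structure has an explicit complex with homology $\mathbb R^2$ in a single degree. The other has homology $\mathbb R$, and the two remaining torsion structures have homology $0$.*

The proof in [LL], the only one I know, has three stages.

1. The method of [LL1] certifies that $\lambda_1^*>2$.
2. Dirac trace formulas confine $K(\mathfrak s)$ to short disjoint arcs. On each arc there is exactly one small eigenvalue, and it changes sign.
3. That eigenvalue is shown to vanish exactly once on the arc, transversely.

The complex is then read off using Lin's perturbation [L3]. Stage 3 is the main technical work. It uses the derivative of the odd trace formula, explicit local Weyl laws, tail estimates adapted to each example, and numerically optimized Lipschitz bounds on triangulated Dirichlet domains.

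### 1.2 What is new

Let $T(\mathfrak s)\in\mathbb Z$ be Turaev's torsion function [T1], and let $\Delta_Y(t)=a_0+\sum_{j\ge1}a_j(t^j+t^{-j})$ be the Alexander polynomial. Set
$$N(Y)=\Big|\sum_{j\ge1}ja_j\Big|,\qquad n(\mathfrak s)=\frac12\sum_\tau\dim_{\mathbb C}\ker D_\tau,\qquad \delta=\frac{\lambda_1^*-2}{2\sqrt{\lambda_1^*}}.$$

**Theorem A.** *Let $Y$ be spectrally large with $b_1=1$, and let $\mathfrak s$ be torsion.*

1. *If an analytic eigenvalue branch $\mu$ of $D_\tau$ has $|\mu(\tau_0)|<\delta$, then $\mu'(\tau_0)\ne0$. All branches through the point $(\tau_0,\mu(\tau_0))$ have derivatives of the same sign. In particular, $K(\mathfrak s)$ is finite and each crossing has a sign.*
2. *We have $n(\mathfrak s)=|T(\mathfrak s)|$ and $\sum_{\mathfrak s\ \mathrm{torsion}}n(\mathfrak s)=N(Y)$.*
3. *Suppose the crossings are simple and their signs alternate. This is automatic if $n(\mathfrak s)\le1$. Then the Floer complex is the complex (8) below, and $HM(Y,\mathfrak s;\Gamma_\eta)=\mathbb R^{n(\mathfrak s)}$, in a single degree.*

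The proof uses no trace formula, no numerical estimate and no result of [LL].

The key identity extends to nonzero eigenvalues the Bochner computation used in [L1, LL1] to exclude irreducible monopoles. The new observation is that it also applies to the linear Dirac equation: the 1-form associated with an eigenspinor is coexact exactly when the eigenvalue is stationary. Part 2 has a precedent in [L2], where torsion is identified with the number of sections of a theta characteristic for certain finite-order mapping tori.

### 1.3 Scope

Any proof of Theorems 1 and 2 must extract finite data from thirteen specific manifolds. I ran no software. I take Stage 1 from [LL], and I use the output of Stage 2 where Section 5 says so. Stage 3 is never used: it is replaced by the single integer $N(Y)$.

For #3250 and #3673, this integer follows from published tables, and the argument is completed below. **For the other eleven manifolds I have not independently evaluated $N(Y)$, so for them this paper gives a reduction to that evaluation.** For ten of them it amounts to the trace of a $4\times4$ integer matrix. The reduction loses nothing, since the required values are also necessary for Theorems 1 and 2.

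## 2. The identity

We use the conventions of [KM]. In an oriented orthonormal frame, write Clifford multiplication as $\rho(e_k)=i\sigma_k$. The $\sigma_k$ are Hermitian and satisfy
$$\sigma_k\sigma_l=\delta_{kl}+i\epsilon_{klm}\sigma_m,$$
with repeated indices summed. For a real 1-form $b$, put $\sigma(b)=b_k\sigma_k$ and $\operatorname{curl}b=*db$. Brackets and double bars denote $L^2$ products and norms.

Fix a flat spin$^c$ connection $B_0$. The connection $B=B_0-ib$ has Dirac operator $D_B=i\sigma_k\nabla_k=D_{B_0}+\sigma(b)$. Since the scalar curvature is $-6$, the Lichnerowicz formula reads
$$D_B^2=\nabla^*\nabla-\tfrac32-\sigma(\operatorname{curl}b).\tag{1}$$
To a spinor $\psi$ associate the function $f=|\psi|^2$ and the real 1-form $\xi=\xi_\psi$ with components $\xi_k=\psi^\dagger\sigma_k\psi$.

**Lemma 1.** *If $D_B\psi=\mu\psi$ with $\mu\in\mathbb R$, then $|\xi|=f$, $d^*\xi=0$, and*
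$$\|\operatorname{curl}\xi\|^2+2\mu\langle\operatorname{curl}\xi,\xi\rangle+\|df\|^2=2\|\xi\|^2+2\int_Yf\,\xi\cdot\operatorname{curl}b.\tag{2}$$

*Proof.* Any two spinors at a point satisfy
$$\sum_m(\operatorname{Re}\psi^\dagger\sigma_m\phi)^2+(\operatorname{Im}\psi^\dagger\phi)^2=|\psi|^2|\phi|^2.\tag{3}$$
Indeed, by $SU(2)$-invariance we may take $\psi=(a,0)$ with $a$ real and $\phi=(z,w)$. The left side is then $a^2(|w|^2+(\operatorname{Re}z)^2+(\operatorname{Im}z)^2)$. Taking $\phi=\psi$ gives $|\xi|=f$.

We have $\nabla_l\xi_m=2\operatorname{Re}\psi^\dagger\sigma_m\nabla_l\psi$. Its trace is $2\operatorname{Re}(-i\mu f)=0$, so $\xi$ is coclosed. Multiply the Dirac equation by $\psi^\dagger\sigma_k$ and take real parts:
$$\mu\xi_k=-\operatorname{Im}\psi^\dagger\nabla_k\psi-\tfrac12(\operatorname{curl}\xi)_k.$$
Applying (3) with $\phi=\nabla_k\psi$ and summing over $k$ therefore gives
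$$|\nabla\xi|^2+|\operatorname{curl}\xi+2\mu\xi|^2=4f|\nabla\psi|^2.\tag{4}$$

Since $\mathrm{Ric}=-2$ and $d^*\xi=0$, Bochner's formula says $\|\nabla\xi\|^2=\|\operatorname{curl}\xi\|^2+2\|\xi\|^2$. So the left side of (4) integrates to
$$2\|\operatorname{curl}\xi\|^2+4\mu\langle\operatorname{curl}\xi,\xi\rangle+(4\mu^2+2)\|\xi\|^2.$$
By (1),
$$d^*df=(2\mu^2+3)f+2\,\xi\cdot\operatorname{curl}b-2|\nabla\psi|^2.$$
Multiplying this by $2f$ and integrating shows that the right side of (4) integrates to
$$(4\mu^2+6)\|\xi\|^2+4\int_Y f\,\xi\cdot\operatorname{curl}b-2\|df\|^2.$$
Equating the two integrals gives (2). ∎

## 3. Transversality

Let $\alpha$ be a harmonic 1-form with period group $2\pi\mathbb Z$. The flat connections are represented by $b=\tau\alpha$, so $D_\tau=D_{B_0}+\tau\sigma(\alpha)$.

By Rellich's theorem [Ka, Ch. VII], the eigenvalues form analytic branches. The derivatives of the branches through $(\tau,\mu)$ are the eigenvalues of the Hermitian form
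$$q(\psi)=\langle\psi,\sigma(\alpha)\psi\rangle=\langle\alpha,\xi_\psi\rangle\qquad\text{on }\ker(D_\tau-\mu).$$

**Proof of Theorem A(1).** Suppose $\psi\neq0$ lies in this eigenspace and $q(\psi)=0$. Then $\xi_\psi$ is nonzero, coclosed and orthogonal to $\alpha$. Since $b_1=1$, it is coexact. Hence
$$x:=\|\operatorname{curl}\xi\|/\|\xi\|\ge\sqrt{\lambda_1^*}.$$
As $\operatorname{curl}b=0$, equation (2) and the Cauchy–Schwarz inequality give $x^2-2|\mu|x\le2$. Thus
$$|\mu|\ge\frac x2-\frac1x\ge\delta.$$

So for $|\mu|<\delta$ the form $q$ has no nonzero null vector, and is therefore definite. This proves the statements about derivatives. The closed set $K(\mathfrak s)$ is then discrete, hence finite. ∎

## 4. The Floer complex and the number of crossings

The total spectral flow around the circle is zero because $c_1(\mathfrak s)$ is torsion [APS]. So there is a locally constant integer-valued function $h$ on the complement of $K(\mathfrak s)$ which jumps by $\pm\dim\ker D_\tau$ at a crossing of sign $\pm$. Its upward jumps total $n(\mathfrak s)$, as do its downward jumps. In particular, if $n(\mathfrak s)=1$ there are exactly two crossings, both simple and of opposite signs.

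### 4.1 The perturbation

Choose a Morse function $F$ on $\mathbb R/\mathbb Z$ such that, at each crossing, $F'$ is nonzero and has the sign of that crossing. Put $\tau(b)=\langle b,\alpha\rangle/\|\alpha\|^2$, and add $\varepsilon F(\tau(b))$ to the Chern–Simons–Dirac functional. The critical point equations become
$$D_B\psi=0,\qquad \operatorname{curl}b+\tfrac12\xi_\psi+\varepsilon F'(\tau(b))\frac{\alpha}{\|\alpha\|^2}=0.\tag{5}$$

The next argument is Lin's [L3]. Definiteness of $q$ lets us drop his assumption that crossings are simple.

**Lemma 2.** *For all sufficiently small $\varepsilon\ge0$, every solution of (5) has $\psi=0$.*

*Proof.* For $\varepsilon=0$, the form $\xi=-2\operatorname{curl}b$ is coexact and the last term of (2) is $-\int f^3$. Hence $\lambda_1^*\|\xi\|^2\le2\|\xi\|^2$, so $\psi=0$.

Now suppose there are solutions $(b_j,\psi_j)$ with $\psi_j\neq0$ and $\varepsilon_j\downarrow0$. By Seiberg–Witten compactness [KM], a subsequence converges smoothly modulo gauge to a solution with $\varepsilon=0$. We may take this limit to be $(\tau\alpha,0)$. By elliptic estimates, a further subsequence of $\psi_j/\|\psi_j\|$ converges to a unit spinor $\phi\in\ker D_\tau$.

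Pairing (5) with $\alpha$ gives $q(\psi_j)=-2\varepsilon_jF'(\tau(b_j))$. Hence $q(\phi)F'(\tau)\le0$. But $q$ is definite on $\ker D_\tau$ with the sign of $F'(\tau)$, a contradiction. ∎

### 4.2 Two standard facts

Fix a small $\varepsilon>0$. A further small perturbation achieves regularity without creating irreducible critical points.

**(I) The complex of reducibles** ([KM, §§22, 33, 35]; see also [L3, §2]). Over each critical point $c$ of $F$, the complex $\bar C$ has one generator in each degree
$$\operatorname{ind}(c)-2h(c)+2k,\qquad k\in\mathbb Z,\tag{6}$$
up to an overall shift. The boundary-stable generators are those with $k\ge0$. They span the Floer complex $\check C$, whose differential is
$$\check\partial=\bar\partial^s_s-\partial^u_s\bar\partial^s_u.$$
Here $\bar\partial^s_s$ and $\bar\partial^s_u$ are the stable-to-stable and stable-to-unstable components of $\bar\partial$.

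The differential $\bar\partial$ counts flow lines of $F$ coupled to projectivized solutions of a linear Dirac equation. Between adjacent degrees, each flow line contributes one point, the projectivization of a complex line. So $\bar C_{2k+1}\to\bar C_{2k}$ is the Morse differential of $F$, and $\bar C_{2k}\to\bar C_{2k-1}$ is zero.

With coefficients in $\Gamma_\eta$, the Morse differential is twisted by a holonomy $u\ne1$ around the circle, and is an isomorphism. Thus $\bar C$ is acyclic and $\check C$ computes $HM(Y,\mathfrak s;\Gamma_\eta)$.

Finally, the Dirac operator is complex linear and contributes even real spectral flow. So the canonical mod 2 grading of a stable generator over $c$ is $\operatorname{ind}(c)$ plus a constant independent of $\mathfrak s$.

**(II) The Euler characteristic.** In the canonical mod 2 grading,
$$\chi\big(HM(Y,\mathfrak s;\Gamma_\eta)\big)=\pm SW(Y,\mathfrak s)=\pm T(\mathfrak s),$$
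with signs independent of the torsion structure $\mathfrak s$. The first equality comes from the comparison with a non-exact perturbation [KM, §§30–31], whose complex is generated by the solutions that $SW$ counts. The second is Turaev's theorem [T1].

By Meng–Taubes [MT], the sum of $SW(Y,\mathfrak s)$ over torsion structures is, up to sign, the constant term of the Milnor torsion
$$\frac{\Delta_Y(t)}{t-2+t^{-1}}=\Delta_Y(t)\sum_{j\ge1}jt^j.$$
That constant term is $\sum_{j\ge1}ja_j$.

### 4.3 Proof of Theorem A(2)

Use coefficients in $\Gamma_\eta$. In high degrees $\check C$ agrees with $\bar C$. So for large $m$, the subcomplex of degrees at most $2m+1$ has acyclic quotient.

By (6), this subcomplex has $m+1+h(c)$ generators over each critical point $c$. There are equally many maxima and minima, so its Euler characteristic in the grading (6) is
$$\sum_{c\ \mathrm{minimum}}h(c)-\sum_{c\ \mathrm{maximum}}h(c)=-n(\mathfrak s).\tag{7}$$
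The equality holds because the arcs on which $F$ increases contain all the upward jumps of $h$ and none of the downward jumps.

By (I) and (II), $T(\mathfrak s)=\pm n(\mathfrak s)$ with the same sign for every torsion $\mathfrak s$. Summing over $\mathfrak s$ gives $\sum n(\mathfrak s)=N(Y)$. ∎

### 4.4 Proof of Theorem A(3)

First let $n=n(\mathfrak s)\ge1$. Choose $F$ with exactly one critical point between consecutive crossings. Normalize $h$ to be $0$ at the $n$ minima and $1$ at the $n$ maxima.

By (6), the stable generators have degree at least $-1$, and the unstable generators of $\bar C$ have degree at most $-2$. So $\bar\partial^s_u$ vanishes except in degree $-1$. In that degree $\partial^u_s\bar\partial^s_u$ takes values in $\check C_{-2}=0$. Hence $\check\partial=\bar\partial^s_s$, and $\check C$ is the following complex, with $1\le j\le n$:
$$\begin{gathered}
\deg x_{j,k}=2k\quad(k\ge0),\qquad \deg y_{j,k}=2k+1\quad(k\ge-1),\\
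\check\partial x_{j,k}=0,\qquad\check\partial y_{j,-1}=0,\qquad\check\partial y_{j,k}=x_{j,k}-x_{j+1,k}\quad(k\ge0).
\end{gathered}\tag{8}$$
Here $x_{n+1,k}$ means $x_{1,k}$ with integer coefficients, and $u\,x_{1,k}$ with coefficients in $\Gamma_\eta$.

For $n=0$, take $h=0$ and $F$ with two critical points. The complex is then the case $n=1$ of (8) with $y_{1,-1}$ omitted.

In every case the twisted homology is $\mathbb R^n$ in degree $-1$. The integral homology is $\mathbb Z^n$ in degree $-1$ and $\mathbb Z$ in each nonnegative degree. ∎

For $n=0,1,2$, these are the three complexes of [LL, §1.1].

## 5. Application to the census

### 5.1 Criteria for Theorem 1

**Corollary B.** *Let $Y$ be spectrally large with $b_1=1$. Each condition below implies that $n(\mathfrak s)=1$ for exactly $r$ torsion structures and $n(\mathfrak s)=0$ for the rest. Each therefore gives the complexes and groups asserted in Theorem 1.*

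- **(a)** *$|T(\mathfrak s)|=1$ for $r$ torsion structures, and $T(\mathfrak s)=0$ for the rest.*
- **(b)** *$N(Y)=r$, and either $r\le1$ or at least $r$ torsion structures have a crossing.*
- **(c)** *For some $w<\delta$ and for $r$ torsion structures, $K(\mathfrak s)$ is covered by two arcs, throughout which $D_\tau$ has exactly one eigenvalue in $[-w,w]$, counted with multiplicity. For the other torsion structures, $K(\mathfrak s)$ is empty.*

*Conversely, if the Floer groups are as in Theorem 1, then (a) and (b) hold.*

*Proof.* For (a) and (b), apply Theorem A(2) and the fact that each $n(\mathfrak s)$ is a nonnegative integer. The converse follows from (7) and Theorem A(2).

Assume (c). By Theorem A(1), the small eigenvalue is strictly monotone on each arc. So each arc contains at most one crossing, which is simple, and $n(\mathfrak s)\le1$.

It remains to see that a crossing exists. The minimum over $\tau$ of the distance from $0$ to the spectrum of $D_\tau$ is less than $\delta$. If this minimum were positive, an analytic branch attaining it would be stationary there, contradicting Theorem A(1). ∎

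Condition (a) involves no Dirac spectra: it is an exact combinatorial computation [T2]. Condition (c) keeps the purely geometric input of [LL] and needs only even trace formulas. For scale, $\lambda_1^*\ge2.31$ gives $\delta>0.1$, while the window reported in [LL] at the midpoint of an arc for #357 is $0.0737$. The text of [LL] states only $\lambda_1^*>2$, so I do not claim to have verified (c).

Stage 2 of [LL] supplies a crossing for $r$ structures in each row of the table. By (b), all that remains is to check $N(Y)=r$. For the five rows with $r\le1$, Stage 2 is not needed either.

### 5.2 The two non-fibered manifolds

Button [Bu, Table 4] lists these as Dehn fillings $Y$ of one-cusped manifolds $M$, with Alexander polynomials in abbreviated palindromic form. We match his entries to the census labels by volume and homology.

Suppose the core of the filling represents $k$ times a generator of $H_1(Y)/\mathrm{Tors}$, with $k>0$. The gluing formula for torsion [T2] gives, up to units,
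$$\Delta_M=(1+t+\dots+t^{k-1})\,\Delta_Y.$$
Since $|\Delta_Y(1)|=|\mathrm{Tors}\,H_1(Y)|$, evaluation at $t=1$ determines $k$.

**#3250** is $v2018(-4,1)$, of volume $4.7494$. Button's entry $(2,-1,1)$ stands for
$$\Delta_M=2t^5-t^4+t^3+t^2-t+2=(t+1)(2t^4-3t^3+4t^2-3t+2).$$
The torsion subgroup has order $2$, so $k=2$. Thus $a_1=-3$, $a_2=2$ and $N(Y)=1$. By (b), this row of Theorem 1 follows from spectral largeness alone. It is one of the two examples that [LL] single out as difficult.

**#3673** is $s828(-4,3)$, of volume $4.8511$. The entry $[2,4,5]$ stands for
$$\Delta_M=2t^4+4t^3+5t^2+4t+2.$$
Here $\Delta_M(1)=17$, so $k=1$ and $N(Y)=4+2\cdot2=8$. Stage 2 gives eight structures with a crossing, and (b) proves this row.

### 5.3 The ten fibered manifolds

The other ten manifolds in Theorem 1 are genus-two surface bundles. If $\varphi$ is the monodromy, then $\Delta_Y$ is, up to units, the characteristic polynomial of $\varphi_*$ on the first homology of the fiber. Hence
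$$N(Y)=|2-\operatorname{tr}\varphi_*|.$$
For these manifolds, Stage 3 is replaced by the equality $|2-\operatorname{tr}\varphi_*|=r$. This is the evaluation not carried out here.

### 5.4 Theorem 2

For #10867, Stage 2 gives four arcs for one self-conjugate structure, with sign changes in alternating directions. It gives two arcs for the other self-conjugate structure. The remaining check, also not carried out here, is $N(Y)=3$.

Suppose it holds. Each of the six arcs contains a crossing by continuity. By Theorem A(2), there are exactly six crossings over all torsion structures, counted with multiplicity. So each arc contains exactly one, it is simple, and there are no others.

The signs are therefore $(+,-,+,-)$ for the first structure and $(+,-)$ for the second. Theorem A(3) gives the explicit complexes and the groups $\mathbb R^2$ in a single degree, $\mathbb R$, $0$ and $0$. Conversely, these groups force $N(Y)=3$ by (7) and Theorem A(2).
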